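\documentclass[oneside,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=1cm}

\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
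\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sL}{\mathsf L}
\newcommand{\agg}{\mathbf A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\w}{\mathbf w}

\title[Modules over noetherian rings]{Modules over noetherian rings and a dichotomy for sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for direct-sum decompositions of finitely generated modules over an arbitrary commutative noetherian ring $R$. Either every finite nonempty set of integers $\ge 2$ is the set of lengths of an $R$-module, or the gaps in all sets of lengths are bounded by a constant depending only on $R$. An explicit criterion on the prime ideals and singularities of $R$ decides which case occurs. In the second case the monoid of modules has a transfer homomorphism to a monoid of decorated graph agglomerations. From it we determine all commutative noetherian rings whose monoid of modules has finite elasticity, and all those for which it is half-factorial.
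\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring, and let $\cM(R)$ be the monoid of isomorphism classes of finitely generated $R$-modules under direct sum. The \defit{set of lengths} $\sL(M)$ of such a module consists of all $k$ for which $M$ is a direct sum of $k$ indecomposable modules. If $R$ is local and henselian, the Krull--Remak--Schmidt--Azumaya property (KRSA) holds, and every $\sL(M)$ is a singleton. For most rings of geometry and number theory KRSA fails. The basic problem is then to read off from $R$ how badly it fails.

The approach to this problem through $\cM(R)$ goes back to Facchini, Herbera, and Wiegand; see \cite{Fac02,Wie01,LW12}. Answers are known for particular classes of rings. For analytically unramified local rings of dimension one, $\cM(R)$ was described by Facchini, Hassler, Karr, Klingler, and Wiegand \cite{FHKW06,HKKW07}. Baeth--Geroldinger \cite{BG14} studied the resulting arithmetic, along with that of certain classes of modules over two-dimensional local rings. In the non-local case, Levy--Odenthal \cite{LO96a} characterized KRSA for one-dimensional orders, and Klingler--Levy \cite{KL05} described direct-sum relations over Dedekind-like rings. Baeth--Smertnig \cite{BS22} treated torsion-free modules over Bass rings. They modeled these by \emph{graph agglomerations}, deduced that the elasticity and the set of distances are finite, and showed that half-factoriality amounts to the acyclicity of a graph.

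Here we settle these three questions for all finitely generated modules over all commutative noetherian rings. Nothing is assumed about dimension, nilpotents, normalization, or residue fields.

We need some terminology. A prime $P$ of $R$ is \defit{henselian} if $R/P$ is a henselian local ring. It is \defit{unibranch} if $R/P$ is local and its henselization $(R/P)^h$ is a domain. A local ring $(A,\m)$ is \defit{Dedekind-like} if it is reduced of dimension one, its normalization $\overline A$ is generated by two elements as an $A$-module, and $\m=\rad\overline A$.

Let $\m$ be a maximal ideal of $R$ of positive height. We call $\m$ \defit{tame} if $R_\m^h$ is a homomorphic image of a Dedekind-like ring, and \defit{wild} otherwise. If $R_\m^h$ is itself Dedekind-like but not a discrete valuation ring (DVR), then $\m$ is a \defit{node}. A \defit{branch} at $\m$ is a minimal prime of $R^h_\m$. It \defit{lies on} the minimal prime of $R$ to which it contracts, and it is \defit{wild} if $\m$ is. A node has two branches or one, and is accordingly \defit{split} or \defit{unsplit}. For instance, the tame points of a reduced complex curve are its smooth points and its ordinary double points, and the real curve $x^2+y^2=x^3$ has an unsplit node.

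The \defit{graph of nodes} $\Gamma_R$ has the minimal primes of $R$ as vertices. Each split node whose branches lie on two different minimal primes is an edge between them.

\begin{theorem}\label{t:main}
Let $R$ be a commutative noetherian ring, and consider the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a non-henselian prime $P$ such that $R_P$ is not a principal ideal ring.
\item There is a non-minimal prime that is not unibranch.
\item Two distinct wild branches lie on vertices of the same connected component of $\Gamma_R$.
\end{enumerate}
If one of these holds, then every finite nonempty subset of $\bN_{\ge2}$ is the set of lengths of a finitely generated $R$-module. If none holds, then the set of distances $\Delta(\cM(R))$ is finite. That is, there is an $N$ such that consecutive elements of any $\sL(M)$ differ by at most $N$.
\end{theorem}

In the second case we obtain a combinatorial model for $\cM(R)$. It is a monoid $H_R$ of agglomerations on $\Gamma_R$, decorated with data for the unsplit nodes and the wild branches. Since $\cM$ respects finite products of rings and artinian rings satisfy KRSA, it is enough to consider indecomposable rings of positive dimension.

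\begin{theorem}\label{t:fine}
Let $R$ be an indecomposable commutative noetherian ring of positive dimension satisfying none of \textup{(a)--(c)}. Then $R$ has at most one wild maximal ideal, and there is a transfer homomorphism $\cM(R)\to H_R\times\bN_0$.
\begin{enumerate}
\item $\cM(R)$ has finite elasticity if and only if $\Gamma_R$ is acyclic or no maximal ideal is wild. Otherwise $\rho_2(\cM(R))=\infty$.
\item $\cM(R)$ is half-factorial if and only if $\Gamma_R$ is acyclic and the total number of wild maximal ideals and unsplit nodes is at most one.
\end{enumerate}
\end{theorem}

Noetherian rings thus fall into four classes, all of which contain plane curves (Example~\ref{e:curves}). For the most familiar rings the criteria become short.

\begin{corollary}\label{c:affine}
Let $R$ be a finitely generated commutative algebra over a field or over $\bZ$. Every finite nonempty subset of $\bN_{\ge2}$ is a set of lengths in $\cM(R)$ if and only if $\dim R\ge2$ or \textup{(c)} holds.
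\end{corollary}

\begin{corollary}\label{c:group}
Let $G$ be a nontrivial finite abelian group. If $|G|$ is a prime power, then $\cM(\bZ[G])$ is half-factorial. If $|G|$ is squarefree and composite, then $1<\rho(\cM(\bZ[G]))<\infty$. In all other cases every finite nonempty subset of $\bN_{\ge2}$ is a set of lengths.
\end{corollary}

Section~\ref{s:background} collects notation and the results we quote. In Section~\ref{s:modules} we study indecomposable modules over henselian rings, prove a local--global principle that has no restriction on the dimension, and deduce the first half of Theorem~\ref{t:main}. Section~\ref{s:agg} is purely combinatorial and treats decorated agglomerations. These monoids need not be finitely generated or have finite elasticity, so the finiteness theorems used in \cite{BS22} do not apply. Section~\ref{s:tie} connects the two parts and completes the proofs.

\section{Background and Notation}\label{s:background}

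\subsection*{Monoids and factorization theory}
Monoids are commutative, reduced, and written additively. We write $y\mid x$, and call $y$ a divisor of $x$, if $y$ is a summand of $x$. Our reference is \cite{GHK06}.

Let $H$ be an atomic monoid, and let $\sL(x)$ be the set of lengths of factorizations of $x\in H$. The \defit{set of distances} $\Delta(H)$ consists of the differences of consecutive elements of the sets $\sL(x)$. If it is empty, $H$ is \defit{half-factorial}. The \defit{elasticity} $\rho(H)$ is the supremum of $\sup\sL(x)/\min\sL(x)$ over $x\neq0$, and $\rho_2(H)$ is the supremum of the lengths of elements $x$ with $2\in\sL(x)$. If an additive function $H\to\bZ$ is positive and bounded on atoms, then $\rho(H)<\infty$. If it equals $1$ on all atoms, then $H$ is half-factorial.

For cancellative $H$, the \defit{catenary degree} is at most $N$ if any two factorizations of an element are joined by an \defit{$N$-chain}. This is a sequence of factorizations in which each step replaces at most $N$ atoms by at most $N$ atoms. In that case $\Delta(H)\subseteq[1,N]$.

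\subsection*{Transfer homomorphisms and zero-sum sequences}
A surjective homomorphism $\theta\colon H\to H'$ with $\theta^{-1}(0)=\{0\}$ is a \defit{transfer homomorphism} if every equation $\theta(x)=y'+z'$ lifts to an equation $x=y+z$ with $\theta(y)=y'$ and $\theta(z)=z'$. Then $\sL(x)=\sL(\theta(x))$, whether or not $H$ is cancellative. Sets of lengths can also be computed inside divisor-closed submonoids, such as $\cM(R/I)\subseteq\cM(R)$.

Let $\cB(\bZ)$ be the monoid of finite multisets of integers with sum zero.

\begin{theorem}[Kainrath {\cite{Kai99}, \cite[Theorem 7.4.1]{GHK06}}]\label{t:kainrath}
Every finite nonempty subset of $\bN_{\ge2}$ is a set of lengths in $\cB(\bZ)$.
\end{theorem}

\subsection*{Rings and henselizations}
Base rings are commutative and noetherian. Modules are finitely generated over the ring in question unless we say otherwise. We use the following standard facts about a local ring $A$; see \cite[2.5.8 and \S18.6]{EGA} and \cite[Chapter 1]{LW12}.
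\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=1.3cm]
\item If $A$ is henselian, a nonzero module-finite $A$-algebra without nontrivial idempotents is local. Hence KRSA holds for $A$-modules.
\item Two $A$-modules that become isomorphic over a flat local extension of $A$ are isomorphic.
\item The map $A\to A^h$ is faithfully flat and commutes with passage to quotients. Its fibers are finite products of separable algebraic field extensions.
\end{enumerate}
By (H3), the minimal primes of $A^h$ are exactly the primes lying over minimal primes of $A$. Also, a non-maximal minimal prime is unibranch if and only if exactly one branch lies on it. We note two further consequences.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=1.3cm,start=4]
\item If the support of an $A$-module $C$ consists of henselian primes, then $C\to C\otimes A^h$ is bijective. (Use a prime filtration.)
\item Let $P$ be a minimal prime that is henselian, or that is unibranch with $A_P$ a principal ideal ring. Then every module over $A_P\otimes A^h$ is extended from $A_P$. (In the first case the two rings coincide. In the second, $A_P\otimes A^h$ is an artinian local principal ideal ring with maximal ideal generated by $P$.)
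\end{enumerate}
The \defit{rank} of a module at a minimal prime is the minimal number of generators of its localization there.

\begin{theorem}[Hassler--Karr--Klingler--Wiegand {\cite[Main Theorem]{HKKW07}}]\label{t:hkkw}
Let $A$ be a local ring of positive dimension that is not a homomorphic image of a Dedekind-like ring. Given $n_\fp\in\bN_0$ for each minimal prime $\fp$, there is an indecomposable $A$-module $X$ with $X_\fp\cong A_\fp^{n_\fp}$ for all $\fp$.
\end{theorem}

\subsection*{Graphs}
Graphs may have multiple edges but have no loops, and a double edge counts as a cycle. Following \cite{BS22}, an \defit{agglomeration} on a finite graph $\Gamma$ is an $\bN_0$-valued function $a$ on vertices and edges with $a(v)\ge a(e)$ for all incident $v$, $e$. Agglomerations form a monoid $\agg(\Gamma)$. It is generated by the indicator functions $\ind_C$ of the nonempty connected subgraphs $C$, as one sees by splitting the level sets of $a$ into components.

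We call $a(v)$, $a(e)$, and $a(v)-a(e)$, for incident $v$ and $e$, the \defit{coordinates} of $a$. Then $b\mid a$ if and only if every coordinate of $b$ is at most the corresponding coordinate of $a$. The coordinates of $\ind_C$ are $0$ or $1$, and every divisor of $n\ind_C$ is a multiple of $\ind_C$.

\section{Module theory}\label{s:modules}

We begin with the ranks of indecomposable modules at a node. Except when the residue field extension is inseparable, these can be read off from the classification of Klingler--Levy \cite{KL01}. We need all residue fields, so we give a direct proof. It adapts the self-reproducing reduction of Nazarova--Roiter \cite{NR69}, applied to projective presentations as in Burban--Drozd \cite{BD04}.

Let $F/k$ be a field extension of degree at most two, and let $\sigma$ generate its (possibly trivial) automorphism group. A \defit{pattern} on a finite family $(G_\alpha)$ of finite-dimensional $F$-spaces consists of a flag in each $G_\alpha$ and the following data on the nonzero successive quotients, which we call \defit{pieces}. Each piece is of exactly one of three kinds:
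\begin{itemize}
\item it is \defit{loose}, that is, it has no further structure;
\item it is \defit{tied} to exactly one other piece by a linear or $\sigma$-semilinear bijection;
\item it carries a $k$-form (allowed only if $F\ne k$).
\end{itemize}
The \defit{algebra} of the pattern consists of the elements of $\prod_\alpha\End_F(G_\alpha)$ that preserve the flags and respect the ties and $k$-forms on the pieces. Zero spaces are always discarded.

\begin{lemma}\label{l:flags}
Let $G$ be a finite-dimensional $F$-space with a flag $G_1\subseteq\dots\subseteq G_m=G$.
\begin{enumerate}
\item Let a second flag be given, with graded space $\gr'G$. A pair of graded endomorphisms of $\gr G$ and $\gr'G$ is induced by an endomorphism preserving both flags if and only if its members preserve the induced flags and agree on all $\gr'_j\gr_iG=\gr_i\gr'_jG$.
\item Suppose $F\neq k$ and $G=F\otimes_kV$. The endomorphisms of $\gr G$ induced by flag-preserving elements of $\End_k(V)$ form the algebra of a pattern on $(\gr_iG)_i$ that has no loose pieces.
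\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate in a basis adapted to both flags.

(2) Consider the category of $k$-spaces $V$ with a flag in $F\otimes_kV$ indexed by $[1,m]$. Write $F=k(\vartheta)$, and let $\ell=F(e_1+\vartheta e_2)\subseteq F^2$. Let $X_{jj}$ be the space $k$ with the flag that jumps at $j$. For $i<j$, let $X_{ij}=X_{ji}$ be the space $k^2$ with the flag that jumps to $\ell$ at $i$ and to $F^2$ at $j$.

A $k$-linear map $k^2\to V$ is determined by the image of $e_1+\vartheta e_2$, which can be any vector of $F\otimes_kV$. Moreover $k^2\to F^2/\ell$ is bijective. In particular $\End(X_{ij})\cong F$ for $i<j$. The endomorphism acting as $\lambda$ on $\ell$ has determinant $N_{F/k}(\lambda)=\lambda\sigma(\lambda)$, so it acts as $\sigma(\lambda)$ on $F^2/\ell$.

We claim that every object is a direct sum of objects $X_{ij}$. Let $i$ be minimal with $G_i\ne0$. If $G_i\cap V\neq0$, then $X_{ii}$ splits off. Otherwise pick $0\ne v_1+\vartheta v_2\in G_i$ with $v_1,v_2\in V$, and let $j>i$ be minimal with $v_1,v_2\in G_j$. This defines a morphism $X_{ij}\to V$. Choose an $F$-linear map $G\to F^2/\ell$ that kills $G_{j-1}$ but not both of $v_1,v_2$. Its restriction $V\to F^2/\ell\cong k^2$ is a morphism $V\to X_{ij}$. The composite of the two morphisms is nonzero, hence invertible, and $X_{ij}$ splits off.

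The objects contributing to $\gr_j$ are the $X_{jh}$, each with a line. Let $h'<h$. By the two observations in the second paragraph, every $F$-linear map $\gr_jX_{jh}\to\gr_jX_{jh'}$ is induced by a morphism, while $\Hom(X_{jh'},X_{jh})=0$. Non-isomorphic indecomposable objects share at most one index, so a morphism between them is visible in at most one degree. We therefore obtain the required pattern by filtering $\gr_jG$ according to $h$. The piece $(j,h)$ is tied to the piece $(h,j)$ for $h\ne j$, and the piece $(j,j)$ carries a $k$-form.
\end{proof}

Let $(A,\m,k)$ be henselian and Dedekind-like, but not a DVR. Then $\overline A/\m$ is reduced of dimension two over $k$. So either $\overline A$ is a product of two DVRs with residue field $F=k$ (the split case), or it is a DVR whose residue field $F$ is quadratic over $k$ (the unsplit case).

\begin{proposition}\label{p:node}
In the split case, every indecomposable $A$-module has rank at most $1$ at each minimal prime. In the unsplit case, every indecomposable $A$-module has rank at most $2$, and rank $2$ occurs.
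\end{proposition}

\begin{proof}
Let $P_1\to P_0$ be a minimal presentation of an indecomposable module $M$. This complex is indecomposable, so its endomorphism ring is local by (H1). For each local factor $(O,tO)$ of $\overline A$ and each degree $i\in\{0,1\}$, consider the $F$-space $(O/tO)\otimes P_i$. We define two patterns on this family, with algebras $\Lambda_1$ and $\Lambda_2$.

The complex $O\otimes P_\bullet$ is a direct sum of complexes $O\xrightarrow{t^n}O$ with $n\ge1$, and of complexes $0\to O$ and $O\to0$, to which we assign $n=\infty$. Consider, modulo $t$, a chain map from a summand with parameter $n$ to one with parameter $n'$. If $n>n'$, it is arbitrary in degree $0$ and zero in degree $1$. If $n<n'$, it is zero in degree $0$ and arbitrary in degree $1$. If $n=n'<\infty$, it is an arbitrary scalar, the same in both degrees. If $n=n'=\infty$, it is unrestricted. Thus the residues of the endomorphisms of $\overline A\otimes P_\bullet$ form the algebra $\Lambda_1$ of a pattern. The two pieces with the same $O$ and the same finite $n$ are tied, and the pieces with $n=\infty$ are loose. The rank of $M$ at the minimal prime belonging to $O$ is the dimension of the loose part of degree $0$ over $O$.

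The second pattern has trivial flags. In the unsplit case it consists of the $k$-forms $P_i/\m P_i$. In the split case it ties the two copies of $P_i/\m P_i$. Since $\m=\rad\overline A$, an endomorphism of $\overline A\otimes P_\bullet$ preserves $P_\bullet$ exactly when its residue lies in $\Lambda_2$. Hence $\Lambda_1\cap\Lambda_2$ is a quotient of $\End(P_\bullet)$, and so it is local.

Now replace each space by the family of its bigraded pieces with respect to the two flags. Take the endomorphisms of the pieces of the first pattern that respect its ties and $k$-forms and preserve the flags induced by the second pattern. On the new family they induce the algebra $\Lambda_1'$ of a pattern. This is clear for a loose piece, it is Lemma~\ref{l:flags}(1) for a tied pair, and it is Lemma~\ref{l:flags}(2) for a piece with a $k$-form. Define $\Lambda_2'$ symmetrically. Applying Lemma~\ref{l:flags}(1) to the original spaces shows that $\Lambda_1\cap\Lambda_2\to\Lambda_1'\cap\Lambda_2'$ is surjective, so the target is again local. The new loose pieces are the graded parts of the old ones, so the description of the ranks persists.

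This step preserves the total dimension, and it increases the number of spaces unless all flags are trivial. After finitely many steps all flags are therefore trivial. Form the graph whose vertices are the spaces and whose edges are the ties. It is connected because the intersection of the two algebras is local. Each vertex has at most one tie from each pattern.

Suppose that $M$ has a nonzero rank. Then some vertex is loose for the first pattern. So the graph is a path starting at that vertex, and at most one $k$-form occurs. The intersection of the algebras is then $M_d(F)$ or $M_d(k)$, where $d$ is the common dimension of the spaces. Hence $d=1$. Only the ends of the path can be loose, so the ranks of $M$ sum to at most $2$.

In the split case, at every stage, ties of the first pattern change the degree and keep $O$, while ties of the second keep the degree and change $O$. Suppose the two ends of the path are loose of degree $0$. Then the path has an even number of ties of the first kind, and one more of the second kind. So its ends belong to different factors $O$, as required.

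It remains to construct a module of rank $2$ in the unsplit case. Let $d\colon\overline A^2\to\overline A^4$ be given on bases $h_1,h_2$ and $f_1,f_2,g_1,g_2$ by $d(h_i)=t^ig_i$. Choose a $k$-form $V_1$ of $Fh_1+Fh_2$ meeting $Fh_2$ trivially. Choose $k$-forms $U_i$ of $Ff_i+Fg_i$ meeting $Fg_i$ trivially, and put $V_0=U_1\oplus U_2$. The preimages $P_i$ of the $V_i$ are free $A$-modules, and $d\colon P_1\to P_0$ is a minimal presentation of a module of rank $2$.

Modulo $t$, an endomorphism of $P_\bullet$ preserves $Fh_2$, $Fg_1$, and $Fg_1+Fg_2$, and it acts by the same scalar on the pieces of $g_i$ and $h_i$. It therefore preserves $U_1$. On each of $V_1$, $U_1$, and $V_0/U_1$ it fixes an $F$-line not defined over $k$, so it acts through a field. An idempotent thus acts as $0$ or $1$ on each of these three spaces, and the shared scalars force the three values to agree. Hence the idempotent is $0$ or $1$.
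\end{proof}

We also need indecomposable modules whose generic stalk is not free. Let $(A,\m,k)$ be a local ring, and let $x_1,\dots,x_e$ be minimal generators of $\m$, with $e\ge2$. For $T\in M_n(k)$ put
\[
N_A(T)=A^n/\bigl(\m^2A^n+(x_1-x_2T)A^n\bigr).
\]
This module has length $en$, and its socle has length at least $(e-1)n$. A matrix over $A$ induces a map $N_A(T)\to N_A(T')$ if and only if its residue $\varphi$ satisfies $\varphi T=T'\varphi$. Hence $N_A(T)\cong N_A(T')$ if and only if $T$ and $T'$ are similar. Moreover, $N_A(T)$ is indecomposable when $T$ is the companion matrix of a power of an irreducible polynomial.

The idea of the next proof, to extend by a large module of finite length, comes from \cite{HKKW07}.

\begin{lemma}\label{l:big}
Let $(A,\m)$ be a henselian local ring of embedding dimension $e\ge3$ with a unique minimal prime $\fq\ne\m$. For every indecomposable $A_\fq$-module $N$ and every $r\ge1$, there is an indecomposable $A$-module $X$ with $X_\fq\cong N^r$.
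\end{lemma}

\begin{proof}
Choose a finitely generated $A$-submodule $Y\subseteq N$ with $Y_\fq=N$. Any such $Y$ is indecomposable and has positive depth. Write $\mu$ for the minimal number of generators. The function $j\mapsto\mu(\m^jY)$ is eventually a nonzero polynomial. Replacing $Y$ by some $\m^jY$, we may assume $\mu(\m Y)\le\frac54\mu(Y)$. The first syzygy $\Omega$ of $Y$ then satisfies
\[
\mu(\Omega)\ge e\mu(Y)-\mu(\m Y)\ge(e-\tfrac54)\mu(Y).
\]

Let $Z=N_A(T)$, where $T$ is a nilpotent Jordan block of size $n$. The module $E=\Ext^1_A(Y,Z)$ is the cokernel of $Z^{\mu(Y)}\to\Hom(\Omega,Z)$. Counting maps from $\Omega$ to the socle of $Z$, we get
\[
\operatorname{length}E\ge\bigl((e-1)(e-\tfrac54)-e\bigr)n\mu(Y)\ge n/2.
\]
The ring $\Lambda=\End(Y)$ is local, and $E$ is a right module over the artinian ring $\Lambda/\m^2\Lambda$. For large $n$ we can therefore choose $\xi_1,\dots,\xi_r\in E$ that are linearly independent modulo $E\rad\Lambda$. Let $0\to Z\to X\to Y^r\to0$ be the extension they define.

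Suppose $X=X_1\oplus X_2$. As $Z$ is indecomposable and is the largest submodule of $X$ of finite length, we may assume $Z\subseteq X_1$. Then $X_2$ maps isomorphically onto a summand of $Y^r$. If $X_2\ne0$, then KRSA gives a split injection $(\varphi_i)\colon Y\to Y^r$ with $\sum\xi_i\varphi_i=0$. Some $\varphi_i$ is a unit, contradicting the choice of the $\xi_i$.
\end{proof}

\subsection{A transfer homomorphism}
In this subsection we assume:
\begin{equation}\tag{$*$}
\text{every non-minimal, non-henselian prime $Q$ is unibranch, and $R_Q$ is a DVR.}
\end{equation}
This holds whenever (a) and (b) both fail.

Let $W$ be the complement of the union of the minimal primes, and let $K=W^{-1}R$, an artinian ring. \defit{Torsion} means $W$-torsion, and $M_K=K\otimes M$. By $(*)$, every non-minimal prime lies in a unique maximal ideal. So $R/wR$ is a finite product of local rings for $w\in W$, and
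\begin{equation}\label{eq:torsion}
X=\bigoplus_\m X_\m\quad\text{for every torsion module $X$, finitely generated or not.}
\end{equation}
A \defit{lattice} in a $K$-module $V$ is a finitely generated $R$-submodule that spans $V$. By \eqref{eq:torsion}, two lattices in $V$ agree at almost all maximal ideals.

In dimension one, descent results like the following are due to Levy--Odenthal \cite{LO96b}. For the descent of extension classes, compare \cite{FSW08}.

\begin{lemma}\label{l:descent}
Let $(R,\m)$ be local and let $S=R^h$. Let $L$ be a lattice in a $K$-module $V$, and let $N$ be an $S$-module with $N_K\cong V\otimes S$. Then $N\cong M\otimes S$ for some $R$-module $M\supseteq L$ with $M/L$ torsion.
\end{lemma}

\begin{proof}
Let $\cQ$ be the set of non-minimal, non-henselian primes. For $Q\in\cQ$, the ideal $QS$ is the only prime of $S$ over $Q$, and $S_{QS}$ is a DVR. Let $\cQ_0$ be the finite set of $Q\in\cQ$ for which $QS$ is associated to $N$.

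Localize $S$ at the complement of the union of its minimal primes and the primes $QS$ with $Q\in\cQ_0$. The result is a finite product of artinian rings and semilocal principal ideal domains. All associated primes of $L\otimes S$ are minimal. So over this ring, $N$ is the direct sum of a copy of $L\otimes S$ and a torsion module. Clearing denominators gives an exact sequence
\begin{equation}\label{eq:ext}
0\to L\otimes S\to N\to C\to0
\end{equation}
that splits at $QS$ for all $Q\in\cQ_0$, with $wC=0$ for some $w\in W$.

It suffices to prove the lemma under the assumption that $C\cong C_0\otimes S$ for an $R/wR$-module $C_0$. Indeed, if $\cQ=\emptyset$, this assumption holds by (H4), and the lemma follows for such rings. In general, all non-minimal primes of $R/wR$ are henselian. So the case just mentioned applies to $R/wR$ and $C$, its hypothesis being satisfied by (H5), and this yields $C_0$.

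Put $\Lambda=\End_R(L)$ and $E=\Ext^1_R(C_0,L)$. Let $\xi\in E\otimes S$ be the class of \eqref{eq:ext}, and let $U=(\Lambda\otimes S)\xi$. For $Q\in\cQ_0$ we have $U_{QS}=0$. For $Q\in\cQ\setminus\cQ_0$ the module $N_{QS}$ is free, so the long exact sequence for $\Hom(-,L\otimes S)$ gives $U_{QS}=(E\otimes S)_{QS}$.

Let $E'$ be the kernel of $E\to\bigoplus_{Q\in\cQ_0}E_Q$. Each $E_Q$ has finite length, so $E_Q\otimes S=(E\otimes S)_{QS}$. Hence $U\subseteq E'\otimes S$. The quotient $(E'\otimes S)/U$ is killed by $w$ and vanishes at $QS$ for every $Q\in\cQ$. It is therefore killed by a product $J$ of henselian primes of $R$. Applying (H4) to $E'/\m JE'$, we find
\[
\xi\in E'+\m J(E'\otimes S)\subseteq E'+\m U.
\]
Thus $(1-\lambda)\xi\in E$ for some $\lambda\in\m(\Lambda\otimes S)$. As $1-\lambda$ is an automorphism of $L\otimes S$, the extension $M$ of $C_0$ by $L$ with class $(1-\lambda)\xi$ satisfies $M\otimes S\cong N$.
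\end{proof}

\begin{definition}
A \defit{local datum} $(V,(N_\m)_\m)$ consists of a $K$-module $V$ and an $R^h_\m$-module $N_\m$ for each maximal ideal $\m$, all up to isomorphism, subject to two conditions.
\begin{enumerate}
\item $K\otimes N_\m\cong V\otimes R^h_\m$ for all $\m$.
\item $N_\m\cong L\otimes R_\m^h$ for almost all $\m$, where $L$ is any lattice in $V$.
\end{enumerate}
Local data form a monoid $\cD(R)$ under direct sum.
\end{definition}

The next theorem extends the package deal theorems of \cite{LO96b} and the decomposition theory of genera \cite{Jac68} to rings satisfying $(*)$. As in the classical theory, the key step is an approximation by elementary matrices.

\begin{theorem}\label{t:transfer}
The map $\theta\colon\cM(R)\to\cD(R)$, $M\mapsto(M_K,(M\otimes R_\m^h)_\m)$, is a transfer homomorphism.
\end{theorem}

\begin{proof}
The torsion submodule of $M$ vanishes at almost all $\m$, so $\theta$ is well defined. Clearly $\theta^{-1}(0)=\{0\}$.

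Let $(V,(N_\m))$ be a local datum and let $L$ be a lattice in $V$. Each $R_\m$ satisfies $(*)$. For the finitely many $\m$ with $N_\m\not\cong L\otimes R^h_\m$, Lemma~\ref{l:descent} gives an extension of a torsion $R_\m$-module $C(\m)$ by $L_\m$ that becomes $N_\m$ over $R^h_\m$. Since $R_\m/wR_\m$ is a direct factor of $R/wR$ for $w\in W$, the module $C(\m)$ is finitely generated over $R$ and vanishes at all other maximal ideals. Hence $\Ext^1_R(C(\m),L)=\Ext^1_{R_\m}(C(\m),L_\m)$. The resulting extension of $\bigoplus C(\m)$ by $L$ maps to the given datum. So $\theta$ is surjective.

Now suppose $\theta(M)=\theta(A)+\theta(B)$. By (H2), we have $M_\m\cong A_\m\oplus B_\m$ for all $\m$. Let $\Lambda=\End_R(M)$, and let $\overline\Lambda$ be its image in $\Lambda_K$. We use the following gluing property. Suppose $\lambda\in\Lambda_K$ and $\lambda_\m\in\Lambda_\m$ have the same image in $(\Lambda_K)_\m$ for each $\m$. Then they are all induced by a unique element of $\Lambda$. Indeed, $\lambda$ lies in $\overline\Lambda$ because it does so locally, and by \eqref{eq:torsion} a preimage can be corrected by a torsion element of $\Lambda$.

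Identify $M_K$ with $A_K\oplus B_K$, and let $\varepsilon\in\Lambda_K$ be the projection onto $A_K$. There is a finite set $\Sigma$ of maximal ideals such that, for $\m\notin\Sigma$, the module $M_\m$ is torsion-free and equals $A_\m\oplus B_\m$ inside $(M_K)_\m$. For such $\m$ we have $\varepsilon\in\overline\Lambda_\m=\Lambda_\m$. For $\m\in\Sigma$ choose an idempotent $e_\m\in\Lambda_\m$ with image isomorphic to $A_\m$ and kernel isomorphic to $B_\m$. Its image in the artinian ring $(\Lambda_K)_\m$ is $g\varepsilon g^{-1}$ for some unit $g$.

Write elements as $2\times2$ block matrices with respect to $\varepsilon$. Artinian rings have stable range one, so an elementary column operation makes the upper left corner of $g$ invertible. Gaussian elimination then gives $g=u_\m h$, where $h$ is block diagonal and
\[
u_\m=(1+x_{1,\m})(1+x_{2,\m})(1+x_{3,\m}).
\]
Here $x_{1,\m}$ and $x_{3,\m}$ lie in the lower left corner, and $x_{2,\m}$ lies in the upper right corner. The image of $e_\m$ is $u_\m\varepsilon u_\m^{-1}$.

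Let $w\in W$. By \eqref{eq:torsion}, applied to $\Lambda_K/w\overline\Lambda$, there are $y_j\in\Lambda_K$ with $y_j-x_{j,\m}\in w\overline\Lambda_\m$ for $\m\in\Sigma$ and $y_j\in w\overline\Lambda_\m$ for $\m\notin\Sigma$. Let $x_j$ be the component of $y_j$ in the appropriate corner, and put $u=(1+x_1)(1+x_2)(1+x_3)$. For $\m\notin\Sigma$, the element $u$ is a unit of $\Lambda_\m$.

For $\m\in\Sigma$, expand $uu_\m^{-1}-1$ and $u_\m u^{-1}-1$. Each term is a product of boundedly many factors. At least one factor lies in $w\overline\Lambda_\m$, and those that do not come from a finite set independent of $w$. For sufficiently divisible $w$, all terms therefore lie in $\overline\Lambda_\m$. So $uu_\m^{-1}$ is a unit of $\overline\Lambda_\m$, and it lifts to a unit $v_\m$ of the semilocal ring $\Lambda_\m$.

The idempotents $u\varepsilon u^{-1}$, taken in $\Lambda_K$ and in $\Lambda_\m$ for $\m\notin\Sigma$, and $v_\m e_\m v_\m^{-1}$ for $\m\in\Sigma$, now glue to an idempotent $e\in\Lambda$. By construction $\theta(eM)=\theta(A)$ and $\theta((1-e)M)=\theta(B)$.
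\end{proof}

\subsection{Construction of modules from zero-sum sequences}
We no longer assume $(*)$. Note that if a minimal prime $P$ lies in a tame maximal ideal $\m$, then $R_P$ is a field, because the localizations of $R^h_\m$ at its minimal primes are fields.

\begin{proposition}\label{p:full}
If $R$ satisfies \textup{(a)}, \textup{(b)}, or \textup{(c)}, then every finite nonempty subset of $\bN_{\ge2}$ is a set of lengths in $\cM(R)$.
\end{proposition}

\begin{proof}
We may replace $R$ by a quotient. Suppose (a) holds for $P$, and let $Q\supseteq P$ be maximal among the non-henselian primes. Pass to $R/Q^{(2)}$, where $Q^{(2)}$ is the symbolic square. Then $(*)$ holds, and $R_Q$ is still not a principal ideal ring. All branches on $Q$ are wild, so either (c) holds or $Q$ is unibranch.

Suppose (a) fails and (b) holds for $Q$. Then $R_Q$ is a DVR and all larger primes are henselian. So $R/Q^{(2)}$ satisfies $(*)$ and (c). Finally, if (a) and (b) both fail, then $R$ itself satisfies $(*)$ and (c).

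Thus we may assume $(*)$ together with one of the two cases below. By Theorems~\ref{t:kainrath} and~\ref{t:transfer}, it suffices to embed $\cB(\bZ)$ as a divisor-closed submonoid of $\cD(R)$. For $B\in\cB(\bZ)$, let $r=r(B)$ be the sum of its positive terms.

\emph{Case 1: condition \textup{(c)} holds.} Let $\fp$ and $\fp'$ be the two wild branches, at maximal ideals $\m$ and $\m'$ that may coincide. Let $P_0,\dots,P_l$, with $l\ge0$, be a path in $\Gamma_R$ joining the primes on which they lie. Let $K_0=\prod_iR_{P_i}$, and let $L_0$ be the image of $R$ in $K_0$.

For $a\ge1$, Theorem~\ref{t:hkkw} gives an indecomposable $R^h_\m$-module $X_a$ that is free of rank $a$ at $\fp$ and zero at the other branches. Likewise we obtain an $R^h_{\m'}$-module $X_{-a}$ for $\fp'$. Put $X_0=R/\m$. For every further branch $\fq$ at $\n\in\{\m,\m'\}$ that lies on some $P_i$, let $Z_\fq$ be the image of $R^h_\n$ in its localization at $\fq$.

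Define a local datum $d(B)$ as follows. Put $V=K_0^r$, and put $N_\n=(L_0\otimes R^h_\n)^r$ for $\n\notin\{\m,\m'\}$. At $\m$ and $\m'$ take the direct sum of the $X_a$, for the terms $a$ of $B$, and of the $Z_\fq^r$, each placed at its own maximal ideal. By KRSA, $d$ is an injective homomorphism.

A divisor of $d(B)$ has generic part $\bigoplus_i R_{P_i}^{r_i}$ for some integers $r_i$. The node $\n$ joining $P_{i-1}$ and $P_i$ is tame, so it differs from $\m$ and $\m'$. The module $L_0\otimes R^h_\n$ is cyclic, hence indecomposable, and therefore $r_{i-1}=r_i$. So all $r_i$ are equal. By KRSA at each maximal ideal, the divisor is $d(B')$ for a zero-sum submultiset $B'$ of $B$.

\emph{Case 2: the ring $(R,\m)$ is local, its unique minimal prime $Q$ is unibranch and non-henselian, and $K=R_Q$ has embedding dimension at least $2$.} Let $S=R^h$. The ring $K'=K\otimes S$ is local, and its maximal ideal is generated by that of $K$. Its residue field $\kappa'$ is separable algebraic over the residue field $\kappa$ of $K$. We have $\kappa'\ne\kappa$. Otherwise $R/Q\subseteq S/QS$ would be faithfully flat and birational, hence an equality, and $Q$ would be henselian.

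Let $T$ be the companion matrix of the minimal polynomial of an element of $\kappa'\setminus\kappa$. Over $\kappa'$ this polynomial is a product of $g\ge2$ distinct irreducible polynomials. So $V_0=N_K(T)$ is indecomposable, while
\[
V_0\otimes S=N_{K'}(T)=N_1\oplus\dots\oplus N_g
\]
with pairwise non-isomorphic indecomposable modules $N_j$.

The embedding dimension of $S$ is at least $3$. Otherwise $\widehat R$ would be a quotient of a regular local ring of dimension at most $2$. Its localization at a non-maximal prime over $Q$ would then be a principal ideal ring, and so would $K$, by faithful flatness.

Lemma~\ref{l:big} now gives indecomposable $S$-modules $X_a$ and $X_{-a}$ with generic stalks $N_1^a$ and $N_2^a$ for $a\ge1$, and $Z_j$ with generic stalk $N_j$ for $j\ge3$. Put $X_0=R/\m$ and
\[
d(B)=\Bigl(V_0^r,\ \bigoplus_{a\in B}X_a\oplus\bigoplus_{j\ge3}Z_j^r\Bigr).
\]
Every summand of $V_0^r$ is a power of $V_0$. So KRSA shows again that $d$ is injective with divisor-closed image.
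\end{proof}

\section{Monoids of decorated agglomerations}\label{s:agg}

This section uses no module theory.

\begin{definition}\label{d:decorated}
A \defit{decorated graph} is a nonempty finite graph $\Gamma$ with the following data:
\begin{itemize}
\item a possibly infinite set $U$ of \defit{marks}, each mark $\n$ being attached to a vertex $v(\n)$;
\item vertices $v_1,\dots,v_s$, with $s\ge0$, that lie in pairwise different components and are called \defit{roots}.
\end{itemize}
A \defit{decorated agglomeration} is a triple $x=(a,p,\w)$ such that
\begin{enumerate}
\item $a\in\agg(\Gamma)$;
\item $p\colon U\to\bN_0$ has finite support, and $2p(\n)\le a(v(\n))$ for all $\n$;
\item $\w$ is a multiset of nonzero vectors of $\bN_0^s$ with sum $(a(v_1),\dots,a(v_s))$.
\end{enumerate}
These triples form a cancellative monoid $H$.
\end{definition}

If $U=\emptyset$ and $s=0$, then $H=\agg(\Gamma)$. We write $a_x$, $p_x$, $\w_x$ for the entries of $x$. The pairs $(a,p)$ satisfying (1) and (2) also form a monoid. Divisibility of pairs is tested on the coordinates of $a$ together with the further coordinates $p(\n)$ and $a(v(\n))-2p(\n)$. For $x,y\in H$, we have $y\mid x$ if and only if $(a_y,p_y)\mid(a_x,p_x)$ and $\w_y\subseteq\w_x$.

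The letters $C$ and $D$ denote nonempty connected subgraphs of $\Gamma$, and $c$ is the number of such subgraphs. Each contains at most one root. Let $f(a)$ be the largest $j$ such that $j\ind_C\mid a$ for some rootless $C$, with $f(a)=0$ if there is no rootless $C$.

\begin{lemma}\label{l:basic}
Let $x=(a,p,\w)\in H$ and $b\in\agg(\Gamma)$.
\begin{enumerate}
\item If $2b\mid a$, then $(2b,p')\mid(a,p)$ for some $p'$.
\item If $8b\mid a$, then $2(2b,p')\mid(a,p)$ for some $p'$.
\item $\max\sL(x)\le|\w|+cf(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v(\n)$. For (1) take $p'(\n)=\min\{p(\n),b(v)\}$. For (2) take $p'(\n)=b(v)$ if $p(\n)\ge2b(v)$, and $p'(\n)=0$ otherwise. In the latter case $a(v)-2p(\n)\ge4b(v)$, as needed.

For (3), write $x$ as a sum of nonzero elements. At most $|\w|$ of them have a nonempty multiset. The agglomeration of each of the others is divisible by some $\ind_C$ with $C$ rootless, and a given $C$ arises in this way at most $f(a)$ times.
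\end{proof}

Call a divisor $y$ of $x$ \defit{thin} if $a_y\ne0$, $|\w_y|\le2$, and $2(a_y,p_y)\mid(a_x,p_x)$. Put $k_0=2^s+8sc+2$.

\begin{lemma}\label{l:thin}
Let $x=(a,p,\w)\in H$ and $\w'\subseteq\w$. If $f(a)\ge8$ or $|\w'|\ge k_0$, then $x$ has a thin divisor $y$ with $\w_y\subseteq\w'$. If $x$ is an atom, then $|\w|<k_0$ and $f(a)\le2$.
\end{lemma}

\begin{proof}
If $8\ind_C\mid a$ with $C$ rootless, apply Lemma~\ref{l:basic}(2) with $b=\ind_C$ and take $\w_y$ empty.

Suppose $|\w'|\ge k_0$. Write $a=\sum n_C\ind_C$, and put $a^*=\sum\lfloor n_C/8\rfloor\ind_C$. Then $a(v_i)\le8c\,(a^*(v_i)+1)$ for all $i$. The multiset $\w'$ contains $4sc+1$ disjoint pairs of vectors that are congruent modulo $2$. Write the sum of such a pair as $2g$. For each $i$, at most $4c$ of the pairs have $g_i>a^*(v_i)$. So some pair has $g_i\le a^*(v_i)$ for all $i$. Selecting, for each $i$, exactly $g_i$ terms of $a^*$ that contain $v_i$, we get $b$ with $8b\mid a$ and $b(v_i)=g_i$. Apply Lemma~\ref{l:basic}(2), and take the chosen pair as $\w_y$.

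A thin divisor is proper and nonzero, so an atom has $|\w|<k_0$. If $3\ind_C\mid a$ with $C$ rootless, then Lemma~\ref{l:basic}(1) gives a proper divisor $(2\ind_C,p',\emptyset)$. So an atom has $f(a)\le2$.
\end{proof}

For a single vertex that is a root and carries one mark, the next theorem follows from the work of Geroldinger--Grynkiewicz--Schaeffer--Schmid \cite{GGSS10} on Krull monoids with class group $\bZ$.

\begin{theorem}\label{t:catenary}
The monoid $H$ has finite catenary degree. In particular, $\Delta(H)$ is finite.
\end{theorem}

\begin{proof}
Put
\[
t_0=k_0+7c+2,\quad q=2t_0c+3,\quad q_1=t_0cq+10,\quad N=\max\{t_0(k_0+cq),\,2k_0+cq_1\}.
\]
We show by induction on $\max\sL(x)$ that any two factorizations of $x=(a,p,\w)$ are joined by an $N$-chain. By the induction hypothesis, this holds for two factorizations that share an atom. Call an atom $u\mid x$ \defit{light} if $f(a_{x-u})\ge8$ or $|\w_{x-u}|\ge k_0+2$.

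\emph{Step 1: factorizations containing light atoms.} Let $u_0$ and $u_1$ be light. By Lemma~\ref{l:thin}, choose a thin divisor $y_0$ of $x-u_0$. Delete the terms of $\w_{y_0}$ from $\w_{x-u_1}$, as far as they occur there. At least $k_0$ terms remain, or else $f(a_{x-u_1})\ge8$. So we can choose a thin divisor $y_1$ of $x-u_1$ that uses only the remaining terms. Then $\w_{y_0}+\w_{y_1}\subseteq\w$. Each coordinate of $(a_{y_i},p_{y_i})$ is at most half the corresponding coordinate of $(a,p)$. Hence $y_0+y_1\mid x$.

Let $u_i'$ be an atom dividing $y_i$. Then $u_0+u_0'$, $u_0'+u_1'$, and $u_1'+u_1$ all divide $x$, so each extends to a factorization of $x$. It follows that any factorization containing $u_0$ is joined by an $N$-chain to any factorization containing $u_1$.

\emph{Step 2: factorizations without light atoms.} Let $x=x_1+\dots+x_t$ be such a factorization, with $x_j=(a_j,p_j,\w_j)$. Lemma~\ref{l:basic}(3), applied to $x-x_1$, gives $t\le t_0$. Also $|\w|\le2k_0$. If $f(a)<q_1$, then $\max\sL(x)\le N$ and there is nothing to prove. So assume $q_1\ind_C\mid a$ with $C$ rootless. By Step 1, it suffices to find a factorization of $x$ of length at most $N$ that contains a light atom.

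Write $a_j=\sum_Dn_{jD}\ind_D$. Call $(j,D)$ \defit{abundant} if $n_{jD}\ge q$ and $D$ lies in the component of $C$. Let $b_j$ be the sum of the $\ind_D$ for which $(j,D)$ is abundant. A coordinate that equals $1$ on $\ind_C$ exceeds $t_0cq$ on $a$, so it equals $1$ on $\ind_D$ for some abundant $(j,D)$. Thus
\[
\ind_C\mid b_1+\dots+b_t.
\]
In particular, after renumbering, some pair $(1,D_1)$ is abundant. Since $f(a_j)\le2$, the subgraph $D$ of every abundant pair contains a root. This must be the unique root $v$ in the component of $C$.

For each $j\ge2$ in turn, use Lemma~\ref{l:basic}(1) to make the following exchange. Move a divisor with agglomeration $2b_j$ from the $j$-th pair $(a_j,p_j)$ to the first pair. Move a divisor with agglomeration $2b_j(v)\ind_{D_1}$ in the opposite direction. In total this takes at most $2t_0c\le q-2$ copies of $\ind_{D_1}$ from $a_1$. No value at a root changes. We therefore obtain
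\[
x=x_1'+\dots+x_t',\qquad x_j'=(a_j',p_j',\w_j)\in H,\qquad 2(b_1+\dots+b_t)\mid a_1'.
\]
Each coordinate of $a_j'$ exceeds that of $a_j$ by at most $2t_0c$. Hence $f(a_j')<q$, and $\max\sL(x_j')\le k_0+cq$.

Since $2\ind_C\mid a_1'$, the element $x_1'$ has a divisor $(2\ind_C,p',\emptyset)$. Let $u$ be an atom dividing the latter. Then $(q_1-2)\ind_C\mid a_{x-u}$, so $u$ is light. Factoring $x_1'-u,x_2',\dots,x_t'$ gives a factorization of $x$ that contains $u$ and has length at most $N$.
\end{proof}

\subsection{Elasticities}
For $U=\emptyset$ and $s=0$, the following result is due to Baeth--Smertnig \cite{BS22}. The proof builds on their use of the Euler characteristic.

\begin{theorem}\label{t:elasticity}
Suppose that $\Gamma$ is connected and $s=0$, or that every component of $\Gamma$ contains a root.
\begin{enumerate}
\item If $s=0$ or $\Gamma$ is acyclic, then $\rho(H)<\infty$. Otherwise $\rho_2(H)=\infty$.
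\item $H$ is half-factorial if and only if $\Gamma$ is acyclic and $|U|+\min\{s,1\}\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(a,p,\w)$ be an atom, and write $a=\sum n_C\ind_C$. By Lemma~\ref{l:thin}, we have $n_C\le2$ for all rootless $C$. If $s=0$, the additive function $\sum_va(v)$ is therefore positive and bounded on atoms.

If $\Gamma$ is acyclic, consider
\[
\tau(a)=\sum_va(v)-\sum_ea(e)-\sum_{i=1}^sa(v_i).
\]
We have $\tau(\ind_C)=1$ if $C$ is rootless, and $\tau(\ind_C)=0$ otherwise. So $|\w|+\tau(a)$ lies in $[1,k_0+2c]$ on atoms. In both cases $\rho(H)<\infty$.

Now suppose $\Gamma$ has a cycle. Let $G$ consist of this cycle and, if $s\ge1$, a shortest path from it to the root $v_i$ of its component. Choose distinct edges $e_1,e_2$ of the cycle, and put $T_j=G-e_j$. The graph $G-e_1-e_2$ has two components $C$ and $D$, and we may assume that $C$ is rootless. Then
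\begin{equation}\label{eq:cycle}
\ind_{T_1}+\ind_{T_2}=\ind_G+\ind_C+\ind_D.
\end{equation}
Let $s\ge1$, and let $\mathbf e_i\in\bN_0^s$ be the $i$-th unit vector. The elements $(n\ind_{T_j},0,\{n\mathbf e_i\})$, for $j=1,2$, are atoms, because every nonzero divisor of $n\ind_{T_j}$ is positive at $v_i$. By \eqref{eq:cycle}, their sum is divisible by $n(\ind_C,0,\emptyset)$. So $\rho_2(H)=\infty$.

(2) If $\Gamma$ has a cycle, then $H$ is not half-factorial, by (1) if $s\ge1$ and by \eqref{eq:cycle} if $s=0$.

Suppose $|U|+\min\{s,1\}\ge2$, and fix a mark $\n$. If $s=0$, let $T$ be a path from $v(\n)$ to $v(\n')$ for a second mark $\n'$. If $s\ge1$, let $T$ be a path from $v(\n)$ to a root $v_i$. For $\alpha,\beta\in\{0,1\}$, define $x_{\alpha\beta}$ with agglomeration $2\ind_T$ and $p(\n)=\alpha$. If $s=0$, put $p(\n')=\beta$. If $s\ge1$, put $\w=\{\mathbf e_i,\mathbf e_i\}$ for $\beta=0$ and $\w=\{2\mathbf e_i\}$ for $\beta=1$. All other values of $p$ are zero. Then $x_{00}$ is a sum of two atoms, and the other three elements are atoms. The relation $x_{10}+x_{01}=x_{11}+x_{00}$ shows that $H$ is not half-factorial.

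Conversely, let $\Gamma$ be acyclic. Let $x=(a,p,\w)$ be an atom, and write $a$ as a sum of terms $\ind_C$. Suppose first that $U=\emptyset$. Every rootless term gives a divisor of $x$. So does every $g\in\w$, together with $g_i$ terms containing $v_i$ for each $i$. Hence $|\w|+\tau(a)=1$.

Suppose next that $U=\{\n\}$ and $s=0$. If $p(\n)=0$, then $a$ is a single term. Otherwise two terms contain $v(\n)$, and together with the value $1$ at $\n$ they form a divisor of $x$. Hence $\tau(a)-p(\n)=1$. In both situations $H$ is half-factorial.
\end{proof}

\section{From modules to decorated agglomerations}\label{s:tie}

Until the end of the proof of Proposition~\ref{p:model}, let $R$ be indecomposable of positive dimension and satisfy none of (a)--(c). Then $(*)$ holds. In particular, two distinct minimal primes lie in only finitely many common maximal ideals, so $\Gamma_R$ is finite.

\begin{lemma}\label{l:star}
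Either $R$ has no wild maximal ideal and $\Gamma_R$ is connected, or $R$ has exactly one wild maximal ideal and each component of $\Gamma_R$ carries exactly one of its branches.
\end{lemma}

\begin{proof}
Consider the bipartite graph whose vertices are the components of $\Gamma_R$ and the wild maximal ideals, and whose edges are the wild branches. A maximal ideal containing two minimal primes is wild or is an edge of $\Gamma_R$. Since $R$ is indecomposable, the bipartite graph is therefore connected. As (c) fails, every component of $\Gamma_R$ has degree at most one in it. The claim follows.
\end{proof}

We decorate $\Gamma_R$ as follows. The marks are the unsplit nodes, each attached to the minimal prime it contains. The roots are the minimal primes on which the wild branches lie. Let $H_R$ be the resulting monoid of decorated agglomerations.

\begin{proposition}\label{p:model}
There is a transfer homomorphism $\psi\colon\cD(R)\to H_R\times\bN_0$.
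\end{proposition}

\begin{proof}
We first list the rank vectors of indecomposable $R^h_\m$-modules. At the wild maximal ideal all vectors occur, by Theorem~\ref{t:hkkw}. If $\m$ is tame, then $R_\m^h$ is a quotient of a henselian Dedekind-like ring, since henselization preserves the Dedekind-like property. By Proposition~\ref{p:node}, the nonzero rank vectors are then
\begin{itemize}
\item $(1,0)$, $(0,1)$, and $(1,1)$ at a split node;
\item $1$ and $2$ at an unsplit node;
\item $1$ at any other tame maximal ideal, where there is a single branch.
\end{itemize}
The vectors with entries at most $1$ are realized by cyclic modules.

Next we observe that the first condition on a local datum only concerns ranks. Let $P$ be a minimal prime. If $P$ lies in a tame maximal ideal, then $R_P$ is a field, and the condition says that the ranks at all branches on $P$ equal $\dim V_P$. Otherwise $P$ carries a single branch, because (c) fails. As (a) fails too, (H5) and (H2) show that any stalk at this branch is extended from a unique $R_P$-module $V_P$.

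For a local datum $d=(V,(N_\m))$, decompose each $N_\m$ into indecomposables, and define $\psi(d)=((a,p,\w),j)$ as follows.
\begin{itemize}
\item $a(P)$ is the rank of $V$ at the vertex $P$.
\item $a(\n)$ is the number of summands of rank $(1,1)$ at the edge $\n$.
\item $p(\n)$ is the number of summands of rank $2$ at the mark $\n$.
\item $\w$ consists of the nonzero rank vectors of the summands at the wild maximal ideal.
\item $j$ is the total number of summands, at all maximal ideals, whose rank vector is zero.
\end{itemize}
For almost all $\m$, the ring $R_\m$ is a domain and $N_\m$ is free. So $p$ has finite support and $j$ is finite. By KRSA, $\psi$ is a well-defined homomorphism, and $\psi^{-1}(0)=\{0\}$. It is surjective by the list of rank vectors: we choose free modules at almost all $\m$, and add $j$ simple modules.

Finally, suppose $\psi(d)=((a',p',\w'),j')+((a'',p'',\w''),j'')$. We select summands of each $N_\m$ whose total rank at every branch on $P$ is $a'(P)$.

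At an edge $\n$ joining $P$ and $P'$, the numbers of summands of the three nonzero ranks are the coordinates $a(P)-a(\n)$, $a(P')-a(\n)$, and $a(\n)$. We select as many of each as $a'$ prescribes. At a mark $\n$ on $P$, we select $p'(\n)$ summands of rank $2$ and $a'(P)-2p'(\n)$ summands of rank $1$. At the wild maximal ideal we select summands according to $\w'$.

At a split node with both branches on $P$, the ranks $(1,0)$ and $(0,1)$ occur equally often. So the summands of nonzero rank can be grouped into $a(P)$ modules of rank $(1,1)$, and we select $a'(P)$ of these. At any other maximal ideal on $P$, we select $a'(P)$ summands of rank $1$. We also select $j'$ summands of rank zero.

The selected and the remaining summands are free for almost all $\m$. By the second paragraph they define local data $d'$ and $d''$ with $d=d'+d''$, and these have the required images under $\psi$.
\end{proof}

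\begin{proof}[Proof of Theorem~\ref{t:fine}]
The first assertion is Lemma~\ref{l:star}. By Theorem~\ref{t:transfer} and Proposition~\ref{p:model}, the map $\psi\circ\theta\colon\cM(R)\to H_R\times\bN_0$ is a transfer homomorphism. The factor $\bN_0$ only shifts sets of lengths. So (1) and (2) follow from Theorem~\ref{t:elasticity}, whose hypothesis holds by Lemma~\ref{l:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first assertion is Proposition~\ref{p:full}. Suppose that none of (a)--(c) holds. The same is then true for each indecomposable factor of $R$. An artinian factor satisfies KRSA. Every other factor has a finite set of distances, by Theorems~\ref{t:fine} and~\ref{t:catenary}. A set of lengths over $R$ is a sumset of sets of lengths over the finitely many factors. The gaps in a sumset are no larger than the largest gap in its summands, so $\Delta(\cM(R))$ is finite.
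\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:affine}]
The ring $R$ is Jacobson, so each non-maximal prime lies in infinitely many maximal ideals. Hence (b) is equivalent to $\dim R\ge2$. Suppose $\dim R\le1$ and (a) holds for $P$. Then $P$ is minimal and not maximal, and $R_P$ is not a field. So $P$ carries infinitely many wild branches, and (c) holds. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:group}]
The ring $R=\bZ[G]$ is indecomposable, reduced, and one-dimensional, so (a) and (b) fail. Let $G_p$ be the Sylow $p$-subgroup. At a maximal ideal over $p$, the henselization is $O[G_p]$, where $O$ is a henselian DVR with uniformizer $p$. This is a DVR if $G_p=1$ and a split node if $|G_p|=p$. If $|G_p|\ge p^2$, it has at least three minimal primes, so the maximal ideal is wild.

Let $G$ be a $p$-group. There is one maximal ideal over $p$. Each minimal prime carries exactly one branch there, because $p$ is totally ramified in the $p$-power cyclotomic fields. So either $\Gamma_R$ is a single edge and no maximal ideal is wild, or $\Gamma_R$ has no edges and each vertex carries one wild branch. In both cases Theorem~\ref{t:fine}(2) applies.

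Let $|G|$ be squarefree and divisible by two primes $p$ and $q$. No maximal ideal is wild. The vertices of $\Gamma_R$ correspond to the divisors of $|G|$, and $1,p,pq,q$ form a cycle. So $1<\rho(\cM(R))<\infty$ by Theorem~\ref{t:fine}.

In the remaining case, $p^2$ divides $|G|$ for some prime $p$, and $G\ne G_p$. There are at least two maximal ideals over $p$, and they are wild. By Lemma~\ref{l:star}, condition (c) must hold.
\end{proof}

\begin{example}\label{e:curves}
Let $R=\mathbb C[x,y]/(g)$.
\begin{enumerate}
\item For $g=y^2-x^3$, the only singularity is a cusp. The monoid $\cM(R)$ is half-factorial.
\item For $g=xy(x+y-1)$, the monoid $H_R$ consists of the agglomerations on a triangle. By \cite[Section 4]{BS22}, we get $\rho(\cM(R))=5/3$.
\item For $g=(y^2-x^3)(x-1)$, the graph $\Gamma_R$ is a double edge, and there is one wild branch. Direct sums of two indecomposable modules can have arbitrarily long decompositions, yet $\Delta(\cM(R))$ is finite.
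\item For $g=y^2-x^3(x-1)^3$, there are two cusps on one component. Every finite nonempty subset of $\bN_{\ge2}$ is a set of lengths. This ring is a Bass domain, so its monoid of \emph{torsion-free} modules is half-factorial by \cite{BS22}.
\end{enumerate}
\end{example}

\end{document}
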